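\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,slashed}
\begin{document}

\begin{center}
{\Large Exact Amplitude-Based Resummation at the LHC:\\
A Provable Precision Tag for Real Photon Emission}\\[4mm]
Claude. Autonomous unpublished manuscript\\[5mm]
{\bf Abstract}
\end{center}
We discuss the physical precision of Yennie--Frautschi--Suura (YFS) resummation, which has so far been estimated rather than bounded. For a fermion pair coupled to a vector boson, we bound the tree-level residuals at every photon multiplicity, uniformly in the fermion mass. It follows that their series converges for every value of the coupling. Truncation at order $r$ has an explicit error, of order $(\alpha\ln s/m^2)^{r+1}$, that holds for all exclusive distributions and all infrared cutoffs. For $d\bar d$ annihilation at 189 GeV with $1-s'/s\le0.6$, the error in the radiator is below $3.6\times10^{-4}$ at $r=2$ and $1.9\times10^{-5}$ at $r=3$. Convergence persists in the presence of resolved gluons. Loop residuals and the sum over interacting gluons are not bounded here.

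\section{Introduction}

The review in Ref.~\cite{ward} concluded that full use of the LHC data requires predictions at the 1\% level or better, with a precision tag that can be proved. Its proposed route was exact amplitude-based QED$\otimes$QCD resummation, in which soft emissions exponentiate \cite{yfs} and everything else is carried by infrared-finite residuals. As an illustration it quoted 0.1\% for $d\bar d\to\mu\bar\mu$ at 189 GeV, with a cut near $1-s'/s=0.6$, from the coherent exclusive exponentiation (CEEX) of Refs.~\cite{ceex,kkmc}.

The formula is exact only if all residuals are kept, whereas a generator keeps a few. We therefore ask, ``What is known about the ones that are dropped?''

In Ref.~\cite{kkmc} the tag is half the difference between two successive orders. More recently, Ref.~\cite{acraic} has automated the tree-level residuals and compared their truncated sum numerically with exact multi-photon amplitudes. Ref.~\cite{ll} calculates and restores the missing leading logarithms, and Ref.~\cite{tnp} models missing terms with nuisance parameters. These are the best present assessments, but none is an inequality. The classic proofs \cite{yfs,gy} show that each residual is infrared finite, without controlling its growth with multiplicity. Low's theorem does not supply this control, since it is not uniform as the mass goes to zero \cite{low}. Rigorous estimates exist for non-relativistic models with an ultraviolet cutoff \cite{nr}. We know of none for the residual series of relativistic QED.

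Here we give such an estimate for real emission. We prove that the omitted tree-level residuals change the fully exclusive distribution by at most a known prefactor times
\[
\sum_{N>r}\frac{(R\eta)^N}{N!},\qquad
\eta\cong\frac{\alpha Q^2}{2\pi}\Big(\ln\frac{s}{m^2}+\pi\Big),
\]
where the explicit constant $R$ depends only on the cut on radiated energy. No soft, collinear or logarithmic approximation is made to these amplitudes. The result proves one part of the tag sought in Ref.~\cite{ward}, not the whole of it.

In the next Section we bound the residuals. In Section 3 we integrate the bound, evaluate it and add gluons. Section 4 states what remains open.

\section{Residuals at Arbitrary Multiplicity}

Consider an incoming fermion and antifermion of mass $m>0$, charge $Q$ and momenta $p,p'$. In their rest frame each has energy $E=\sqrt s/2$ and speed $b$, and $p$ points along $+z$. We write $k^\pm=k^0\pm k^3$, $P=p^+$ and $g^2=4\pi\alpha Q^2$. Photon $i$ has momentum $k_i$, energy $\omega_i$ and conjugated polarization $\epsilon_i$. For a set $S$ of photons let $K_S=\sum_{i\in S}k_i$. Our kinematic assumption is
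\begin{equation}
K_S^\pm\le vP,\qquad 0<v<1. \label{cut}
\end{equation}
Let $q=p+p'-K_S$ and $s'=q^2$. Since $s'\le q^+q^-$, a cut $1-s'/s\le v_{\max}$ implies (\ref{cut}) with $v=2v_{\max}/(1+b)$, which is $v_{\max}$ up to ${\cal O}(m^2/s)$.

Let $g^{|S|}J^\mu_{\pm,S}$ be the sum of all tree diagrams in which the pair emits $S$ and annihilates at the vertex $\gamma^\mu(1\pm\gamma_5)/2$. The CEEX residuals $\hat\beta_H$ are defined recursively by
\begin{equation}
J_S=\sum_{H\subseteq S}\hat\beta_H\prod_{i\in S\setminus H}\mathfrak s_i,\qquad
\mathfrak s_i=\frac{\epsilon_i\cdot p'}{k_i\cdot p'}-\frac{\epsilon_i\cdot p}{k_i\cdot p}. \label{ceex}
\end{equation}

We first remove the subtractions implicit in (\ref{ceex}). The idea is that of Grammer and Yennie \cite{gy}, written with the generating function of Ref.~\cite{rs}. The emissions from the fermion line sum to a spinor $\psi_S$ with
\begin{equation}
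\psi_\emptyset=u(p),\qquad
(\slashed p-\slashed K_S-m)\psi_S=\sum_{i\in S}\slashed\epsilon_i\,\psi_{S\setminus i}. \label{dirac}
\end{equation}
Introduce commuting parameters $a_i$ with $a_i^2=0$. Then (\ref{dirac}) says that $\sum_S\psi_S\,e^{-i(p-K_S)\cdot y}\prod_{i\in S}a_i$ solves the Dirac equation in the field $\sum_ia_i\epsilon_ie^{ik_i\cdot y}$. Now change gauge to
\[
e_i=\epsilon_i-\theta_ik_i,\qquad \theta_i=\frac{\epsilon_i\cdot p}{k_i\cdot p},\qquad e_i\cdot p=0,
\]
and let $\chi_S$ solve (\ref{dirac}) with $e_i$ in place of $\epsilon_i$. The two solutions differ by the factor $\exp(-\sum_ia_i\theta_ie^{ik_i\cdot y})$. Do the same on the antifermion line, with $p\to p'$ and the opposite charge, to obtain $\bar\chi'$. At $y=0$ the two factors combine to $\exp(\sum_i a_i\mathfrak s_i)$, so that
\begin{equation}
\hat\beta^\mu_{\pm,H}=\sum_{T\subseteq H}\bar\chi'_{H\setminus T}\,\gamma^\mu\,\frac{1\pm\gamma_5}2\,\chi_T. \label{beta}
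\end{equation}

Next we pass to the second-order form of the Dirac equation \cite{second}. Multiply the equation for $\chi_S$ by $-(\slashed p-\slashed K_S+m)$, commute this factor past $\slashed e_i$, and use the equation for $\chi_{S\setminus i}$. With $D_S=m^2-(p-K_S)^2$ the result is
\begin{equation}
D_S\chi_S=\sum_{i\in S}\big(2e_i\cdot K_{S\setminus i}+\slashed k_i\slashed e_i\big)\chi_{S\setminus i}
+\sum_{i<j}2e_i\cdot e_j\,\chi_{S\setminus\{i,j\}}. \label{rec}
\end{equation}
The eikonal vertex $e_i\cdot p$ has disappeared, and every term preserves chirality.

To state the bound, put $d_i=2p\cdot k_i$ and $d_i'=2p'\cdot k_i$, and define
\begin{equation}
\begin{gathered}
c_0=1,\qquad c_1=\sqrt{2v},\qquad c_2=\frac{1+(2+\sqrt2)v}{1-v},\\
(1-v)c_n=\big(2\sqrt{2(n-1)}+2\big)\sqrt v\,c_{n-1}+\frac{n-1}{\sqrt2}\,c_{n-2}\quad(n\ge3).
\end{gathered}\label{cn}
\end{equation}
Bars denote Euclidean norms in the rest frame of the pair, summed over the Lorentz index, the fermion spins and the photon helicities, as applicable.

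\medskip\noindent{\bf Theorem 1.} {\it If $H$ satisfies (\ref{cut}), then for either chirality and every $m>0$,
\begin{equation}
|\hat\beta_H|\le B_H\equiv\sqrt{2s}\sum_{T\subseteq H}c_{|T|}\,c_{|H\setminus T|}
\prod_{i\in T}\sqrt{\frac2{d_i}}\prod_{i\in H\setminus T}\sqrt{\frac2{d'_i}}. \label{thm1}
\end{equation}
Moreover $c_n\le A\sqrt n\,c_{n-1}$, and hence $c_n\le A^n\sqrt{n!}$, where
\[
A=\frac{1+7v}{2(1-v)\sqrt v}.
\]}

\noindent{\it Proof.} Take $S\subseteq H$ with $|S|=n\ge1$. Set $x_i=k_i^+/P$ and $\kappa_i=Pk_i^-$, so that $k_{i\perp}^2=x_i\kappa_i$ and $d_i=\kappa_i+m^2x_i$. Let $x_S,\kappa_S,d_S$ be the sums over $S$, and let $\rho_i=d_i/d_S$. Then
\begin{equation}
D_S=d_S-K_S^2\ge d_S-x_S\kappa_S\ge(1-v)d_S. \label{den}
\end{equation}

{\it The norm.} Uniformity in $m$ comes from measuring each spinor in a frame suited to its photons. Fix a chirality. Let $X_S$ be the $2\times2$ matrix whose columns are the Weyl components of $\chi_S$ for the two incoming spins. Boost along $z$ to the frame in which $p^+=\lambda$, and there define
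\[
\|X_S\|_\lambda^2=\frac1\lambda\sum_{\rm hel}{\rm Tr}\,X_SX_S^\dagger,\qquad
f_S(\lambda)=\|X_S\|_\lambda\prod_{i\in S}\sqrt{d_i/2}.
\]
One row of $X_S$ scales as $\lambda^{1/2}$ and the other as $\lambda^{-1/2}$. Thus $f_S(\lambda)$ is non-increasing in $\lambda$. Since $X_\emptyset X_\emptyset^\dagger$ has eigenvalues $\lambda$ and $m^2/\lambda$, we have $f_\emptyset^2=1+m^2/\lambda^2$.

{\it The vertices.} The polarization sum in our gauge is
\begin{equation}
\sum_{\rm hel}e^\mu e^{*\nu}=-g^{\mu\nu}+\frac{p^\mu k^\nu+k^\mu p^\nu}{p\cdot k}-\frac{m^2k^\mu k^\nu}{(p\cdot k)^2}. \label{pol}
\end{equation}
It gives $\sum_{\rm hel}|e_i\cdot k_j|^2\le2(k_i\cdot k_j)d_j/d_i$. In light-cone components, $2k_i\cdot k_j\le(\sqrt{x_id_j}+\sqrt{x_jd_i})^2$. Summing over $j$ with the triangle and Cauchy--Schwarz inequalities, we obtain
\[
\Big(\sum_{\rm hel}|e_i\cdot K_{S\setminus i}|^2\Big)^{1/2}\le\frac{d_S\,\tau_i}{\sqrt{d_i}},\qquad
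\tau_i=(1-\rho_i)\sqrt{x_i}+\sqrt{(x_S-x_i)\rho_i(1-\rho_i)}.
\]
In the rest frame of $p$ the $e_i$ are transverse unit vectors. If $\vartheta$ is the angle between two photons in that frame, then $\sum_{\rm hel}|e_i\cdot e_j|^2=1+\cos^2\vartheta\le2$.

On a given chirality, $\slashed k_i\slashed e_i$ vanishes for one helicity. For the other it equals $\sqrt2\,\zeta\zeta^T\sigma_2$ up to a phase, where $\zeta$ is the Weyl spinor of $k_i$. In the boosted frame
\[
|\zeta|^2=k_i^++k_i^-=\lambda F_i^2,\qquad F_i^2\equiv x_i+\kappa_i/\lambda^2,
\]
so this vertex has operator norm $\sqrt2\lambda F_i^2$. Also $|\zeta^T\sigma_2X_\emptyset|^2=2p\cdot k_i$, and (\ref{rec}) then gives exactly $f_{\{i\}}=F_i$.

Inserting these estimates and (\ref{den}) in (\ref{rec}), we find for any $\lambda$
\begin{equation}
(1-v)f_S\le\sum_i\Big(\sqrt2\,\tau_i+\frac{\lambda\sqrt{\rho_i}\,F_i^2}{\sqrt{d_S}}\Big)f_{S\setminus i}
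+\sqrt2\sum_{i<j}\sqrt{\rho_i\rho_j}\,f_{S\setminus\{i,j\}}. \label{ineq}
\end{equation}

{\it The induction.} Choose $\lambda=\lambda_S\equiv\max(m,\sqrt{\kappa_S/v})$. This does not decrease when photons are added, and (\ref{cut}) gives $\lambda_S\le P$. For either branch of the maximum, the sum $\Phi=\sum_iF_i^2$ satisfies
\[
\Phi\le2v,\qquad \lambda^2\Phi\le2d_S.
\]
We claim that $f_S(\lambda_S)\le c_n$. For $n=1$ this follows from $\Phi\le2v$.

For $n=2$, Cauchy--Schwarz gives $\tau_1\le\sqrt{\rho_2v}$ and $\tau_2\le\sqrt{\rho_1v}$. The $\tau$ terms in (\ref{ineq}) therefore sum to at most $\sqrt{2v\Phi}\le2v$. The spin terms sum to
\[
\frac{\lambda}{\sqrt{d_S}}F_1F_2\big(\sqrt{\rho_1}F_1+\sqrt{\rho_2}F_2\big)\le\frac{\lambda\,\Phi^{3/2}}{2\sqrt{d_S}}\le\sqrt2\,v.
\]
The last term is at most 1, because $f_\emptyset\le\sqrt2$. Together these give $c_2$.

For $n\ge3$, monotonicity in $\lambda$ lets us replace the $f$'s on the right by $c_{n-1}$ and $c_{n-2}$. Cauchy--Schwarz and $\sum_i\rho_i=1$ give
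\[
\sum_i\tau_i\le2\sqrt{(n-1)v},\qquad \sum_{i<j}\sqrt{\rho_i\rho_j}\le\frac{n-1}2.
\]
The spin coefficients sum to at most $\lambda\Phi/\sqrt{d_S}\le2\sqrt v$. This is the recursion (\ref{cn}), and the claim follows.

Setting $\lambda=P\le\sqrt s$ returns us to the rest frame of the pair, where
\begin{equation}
|X_S|\le s^{1/4}c_n\prod_{i\in S}\sqrt{2/d_i}. \label{line}
\end{equation}
This also holds for $n=0$. By charge conjugation it holds for the other line with $d_i\to d_i'$. Any Weyl spinors obey $\sum_\mu|\phi^\dagger\sigma^\mu\phi'|^2=2|\phi|^2|\phi'|^2$, so (\ref{beta}) yields (\ref{thm1}).

{\it The growth of $c_n$.} The ratio bound is immediate for $n=1,2$. For $n\ge3$, (\ref{cn}) gives $(1-v)c_{n-1}\ge2\sqrt{2(n-2)v}\,c_{n-2}$. Cauchy--Schwarz gives $2\sqrt{2(n-1)}+2\le\sqrt{12n}$. Hence
\[
(1-v)\frac{c_n}{c_{n-1}}\le\sqrt{12nv}+\frac{n-1}{4\sqrt{(n-2)v}}\le\sqrt n\,\frac{1+7v}{2\sqrt v}.\qquad\Box
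\]

\medskip
The form of (\ref{line}) cannot be improved, apart from a factor exponential in $n$. Take an even number $n$ of photons with the same small momentum and the same linear polarization, which is the case of the Volkov solution \cite{volkov}. Then (\ref{rec}) reads $d\,\chi_n=\slashed k\slashed e\,\chi_{n-1}-(n-1)\chi_{n-2}$. Since $(\slashed k\slashed e)^2=0$, we get $\chi_n=(-1/d)^{n/2}(n-1)!!\,u$, and $(n-1)!!\ge\sqrt{(n-1)!}$.

Theorem 1 also holds for an outgoing pair. There $p\to-p$ in (\ref{dirac}), so $|D_S|=d_S+K_S^2\ge d_S$, and the rest of the proof is unchanged.

\section{How Large Is the Part That Is Left Out?}

Write the amplitude as ${\cal M}_S=\sum_\pm{\cal L}_\pm\cdot J_{\pm,S}$. The vectors ${\cal L}_\pm$ describe the rest of the process, including the boson propagators. They depend on the photons only through $K=K_S$, and on other variables $\Omega$. Choose $M_\pm(K)$ such that $\int d\Omega\,|{\cal L}_\pm\cdot J|^2\le M_\pm|J|^2$ for every complex vector $J$, and put $M=(\sqrt{M_+}+\sqrt{M_-})^2$.

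Let $\xi=\omega/E$ and $[dk]=d^3k/(2\omega(2\pi)^3)$, and define $\gamma$ by $g^2\int_{\rm angles}[dk]\,|\mathfrak s|^2=\gamma\,d\xi/\xi$. With infrared cutoff $\xi_0$, the YFS distribution with all tree-level residuals is
\begin{equation}
d\sigma={\cal N}\,\xi_0^\gamma\sum_{n=0}^\infty\frac1{n!}\prod_{i=1}^n g^2[dk_i]\,\Theta(\xi_i-\xi_0)\;d\Omega\sum_{\rm spins}|{\cal M}_{\{1,\dots,n\}}|^2. \label{sigma}
\end{equation}
The YFS form factor is $\xi_0^\gamma e^\delta$, with $\delta$ independent of $\xi_0$. We have collected $e^\delta$, the flux and the spin average in ${\cal N}$. The CEEX truncation $d\sigma^{(r)}$ keeps the terms with $|H|\le r$ in (\ref{ceex}), for any total number of photons.

We work in the region where (\ref{cut}) holds and $\sum_i\xi_i\le w$, with $\xi_0<w$. Define
\[
L=\frac1b\ln\frac{1+b}{1-b}\cong\ln\frac s{m^2},\qquad
\eta=\frac{g^2(L+\pi)}{8\pi^2},\qquad
C_n=\sum_{a=0}^n\binom na c_ac_{n-a},
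\]
and, with $j=n_1+n_2$,
\begin{equation}
t_N=\eta^N\sum_{n_1+n_2+l=N}\frac{C_{n_1+l}\,C_{n_2+l}}{n_1!\,n_2!\,l!}\;
\frac{(2\pi)^{j/2}\,w^{j/2+l}}{\Gamma(j/2+l+1)}. \label{tN}
\end{equation}

\medskip\noindent{\bf Theorem 2.} {\it For an incoming or an outgoing pair, and for all $g$, $m$, $\xi_0$ and $r$,
\begin{equation}
\int\frac{|d\sigma-d\sigma^{(r)}|}{M(K)}\le2s\,{\cal N}\,w^\gamma\sum_{N>r}t_N. \label{thm2}
\end{equation}
Here $t_0=1$ and
\begin{equation}
t_{N+1}\le\frac{R\eta}{N+1}\,t_N,\qquad R=4A^2w+8A\sqrt{\pi w}. \label{ratio}
\end{equation}
In particular $t_N\le(R\eta)^N/N!$, and the series converges uniformly in $\xi_0$.}

\medskip
The absolute value is inside the integral. The bound thus applies at once to every bounded observable and to every further cut.

\medskip\noindent{\it Proof.} Inserting (\ref{ceex}) makes $|{\cal M}_S|^2$ a sum over pairs of subsets $(H,H')$. Every pair omitted from $d\sigma^{(r)}$ has $|H\cup H'|>r$. Let $n_1$ photons lie only in $H$, $n_2$ only in $H'$, $l$ in both and $n_0$ in neither. Apply Cauchy--Schwarz in $\Omega$, the spins and the helicities, and then Theorem 1. The pair contributes at most
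\[
M(K)\,B_HB_{H'}\prod_{i\in H\triangle H'}|\mathfrak s_i|\prod_{i\notin H\cup H'}|\mathfrak s_i|^2.
\]
Counting the pairs of each type turns $1/n!$ into $1/(n_0!\,n_1!\,n_2!\,l!)$. All terms are now non-negative, so we may enlarge the domain of integration.

For the photons in neither set we keep only $\xi_0<\xi<w$. Their sum is $(w/\xi_0)^\gamma$, which cancels the cutoff dependence in (\ref{sigma}) and leaves $w^\gamma$.

For the other photons let $c=\cos\theta$. After the azimuthal integration,
\[
[dk]=\frac{E^2\xi\,d\xi\,dc}{8\pi^2},\qquad d,d'=2E^2\xi(1\mp bc),
\]
\[
|\mathfrak s|=\frac{2b\sin\theta}{\omega(1-b^2c^2)}\le\frac2{\omega\sqrt{1-b^2c^2}}.
\]
We use $\int dc/(1\mp bc)=L$, $\int dc/\sqrt{1-b^2c^2}\le\pi$ and
\[
\frac{\sqrt2}{(1-bc)\sqrt{1+bc}}\le\frac1{1-bc}+\frac1{\sqrt{1-b^2c^2}}.
\]
These give
\[
g^2\!\int_{\rm angles}\![dk]\,|\mathfrak s|\sqrt{\frac2d}\le\sqrt2\,\eta\,\frac{d\xi}{\sqrt\xi},\qquad
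g^2\!\int_{\rm angles}\![dk]\,\frac2d\le\eta\,d\xi.
\]
The same holds with $d'$, and by Cauchy--Schwarz the second bound also covers $2/\sqrt{dd'}$. The bounds do not depend on the line to which a photon is assigned. The sums over $T$ in $B_H$ and $B_{H'}$ therefore give $2s\,C_{n_1+l}C_{n_2+l}$.

What remains is the Dirichlet integral over $\sum\xi_i\le w$, with $j$ factors $\xi_i^{-1/2}$. It equals $\pi^{j/2}w^\nu/\Gamma(\nu+1)$, where $\nu=j/2+l$. This proves (\ref{thm2}).

For (\ref{ratio}), Pascal's rule and Theorem 1 give
\[
C_{n+1}=\sum_a\binom na(c_{a+1}c_{n-a}+c_ac_{n-a+1})\le A\sqrt{2(n+2)}\,C_n.
\]
Regard $N!\,t_N$ as a sum over the assignments of $N$ labelled photons to the three classes. Add one more photon, and note that $\nu\ge N/2$. Log-convexity of $\Gamma$ gives $\Gamma(\nu+1)/\Gamma(\nu+\frac32)\le(\nu+\frac12)^{-1/2}$. Placing the new photon in just one of $H,H'$ thus multiplies a term by at most
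\[
\eta\,A\sqrt{2(N+2)}\,\sqrt{\frac{2\pi w}{\nu+1/2}}\le4\eta A\sqrt{\pi w}.
\]
Placing it in both multiplies the term by at most $2\eta A^2(N+2)w/(\nu+1)\le4\eta A^2w$. The three possibilities add up to $R\eta$. $\Box$

\medskip
The proof equally covers truncation of the squared amplitude, in which one keeps the pairs with $|H\cup H'|\le r$.

We now apply the theorem to initial-state radiation in $f\bar f\to\gamma^*/Z\to\ell\bar\ell$, with massless leptons and $s'\ge(1-v_{\max})s$. Because $q^0\ge\sqrt{s'}$, we may take $w=2(1-\sqrt{1-v})$. Integration over the leptons gives
\[
\int d\Omega\,|{\cal L}_\pm\cdot J|^2=h_\pm(s')\Big(-J\cdot J^*+\frac{|q\cdot J|^2}{s'}\Big),
\]
and $\sigma_B=(h_++h_-)/4$ is the Born cross section for massless beams.

The largest eigenvalue of the form in brackets is $(y+1/y)/2$, with $y=(q^0+|\vec q\,|)^2/s'$. Since $q^0+|\vec q\,|\le\sqrt s$, we have $1\le y\le1/z$, where $z=1-v$. It follows that we can choose $M\le4(z+1/z)\,\sigma_B(s')$. With ${\cal N}=e^\delta/(8sb)$, Theorem 2 becomes
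\begin{equation}
\int\frac{|d\sigma-d\sigma^{(r)}|}{\sigma_B(s')}\le\frac{e^\delta w^\gamma}b\,\Delta_r,\qquad
\Delta_r=\Big(z+\frac1z\Big)\sum_{N>r}t_N. \label{tag}
\end{equation}
The left side is the error of the fully exclusive radiator. The prefactor on the right is the natural size of the exponentiated radiator itself.

Table~\ref{tab} evaluates (\ref{tag}) in two cases. The first is the benchmark of Ref.~\cite{ward}, with $m_d=10$ MeV as in Ref.~\cite{kkmc}. The second is $e^+e^-$ annihilation at the $Z$ pole. We use $\alpha=1/137.036$, the finite sums (\ref{tN}) for $N\le5$, and $\sum_{N\ge5}t_N\le t_5/(1-R\eta/6)$ from (\ref{ratio}). The inputs are
\[
\begin{array}{lll}
v=0.6:& w\cong0.7351,& C_1,\dots,C_5\cong2.191,\ 17.64,\ 234.9,\ 3709,\ 67180;\\
v=0.1:& w\cong0.1026,& C_1,\dots,C_5\cong0.8944,\ 3.381,\ 11.69,\ 52.75,\ 265.2.
\end{array}
\]

\begin{table}[ht]
\centering
\begin{tabular}{lcc}
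\hline
 & $d\bar d$, 189 GeV, $v=0.6$ & $e^+e^-$, $\sqrt s=M_Z$, $v=0.1$\\
\hline
$\eta$ & 0.0030 & 0.032\\
$R$ & 310 & 17.3\\
$t_3/\eta^3$ & $4.34\times10^3$ & 3.53\\
$t_4/\eta^4$ & $7.44\times10^4$ & 3.32\\
$t_5/\eta^5$ & $1.15\times10^6$ & 2.56\\
\hline
$\Delta_2$ & $3.6\times10^{-4}$ & $2.4\times10^{-4}$\\
$\Delta_3$ & $1.9\times10^{-5}$ & $7.2\times10^{-6}$\\
$\Delta_4$ & $9.6\times10^{-7}$ & $2.0\times10^{-7}$\\
\hline
\end{tabular}
\caption{Bounds on the sum of all omitted tree-level residuals. Every entry is rounded upward.}
\label{tab}
\end{table}

The row $\Delta_2$ refers to the order kept in Refs.~\cite{ceex,kkmc}. To bound a cross section, one multiplies (\ref{tag}) by the largest $\sigma_B(s')$ in the accepted range. In the $d\bar d$ case this is several times $\sigma_B(s)$, because of the $Z$. The 0.1\% of Ref.~\cite{ward} is an estimate that also includes virtual corrections, so it is not the same quantity as $\Delta_2$. At the $Z$ pole, $\Delta_3$ lies below the $10^{-5}$ target for future lepton colliders quoted in Ref.~\cite{ll}.

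Theorem 2 also applies to final-state radiation in the Drell--Yan process, at fixed momenta $p,p'$ of the massive leptons. In that case $\int d\Omega\,|{\cal L}_\pm\cdot J|^2$ is the contraction of $J$ with the hadronic tensor at momentum $p+p'+K$, including the propagators. We may take $M_\pm$ to be the largest eigenvalue of this form, so the bound holds to all orders in $\alpha_s$.

Finally we turn to the mixed terms of the QED$\otimes$QCD formula in Ref.~\cite{ward}, which describe backgrounds such as $Z$ plus jets.

\medskip\noindent{\bf Corollary.} {\it Let $q\bar q$ annihilation also produce a fixed number of gluons, with fixed momenta $l_a$ and full colour. Suppose that $2l_a\cdot l_{a'}$ $(a\ne a')$, $2p\cdot l_a$ and $2p'\cdot l_a$ are all at least $\mu s>0$, and that (\ref{cut}) holds for the total radiated momentum. Define the photon residuals by (\ref{ceex}). Then (\ref{thm2}) holds with $t_N$ replaced by $C'(R'\eta)^N/N!$, where $C'$ and $R'$ do not depend on $m$ or $\xi_0$.}

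\medskip\noindent{\it Proof.} Set $s=1$. Each set $U$ of gluons couples to the quark lines through its Berends--Giele current $G_U$ \cite{bg}. This is a colour matrix, bounded in the stated region. We add these currents to the background field. The photon gauge transformation is unaffected, so (\ref{beta}) holds with a further finite sum over the ways of sharing the gluons between the lines.

Let $\chi_{S,U}$ be the line amplitude with photons $S$ and gluons $U\ne\emptyset$. It obeys (\ref{rec}), with the gluon momenta included in $K$ and with two new kinds of term for each $U'\subsetneq U$. One is a bounded matrix that preserves chirality, acting on $\chi_{S,U'}$. The other is $2e_i\cdot G_{U\setminus U'}\,\chi_{S\setminus i,U'}$. By (\ref{den}) the denominator is at least $(1-v)\mu$.

Work at $\lambda=P$. For any complex vector $V$, (\ref{pol}) and $d_i\le4E\omega_i$ give
\[
\sum_{\rm hel}|e_i\cdot V|^2\le12E\omega_i|V|^2/d_i.
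\]
Also $\sum_i\sqrt{\omega_i}\le\sqrt n$ and $\sum_i\sqrt{d_i}\le\sqrt n$, and the spin vertex has norm $2\sqrt2\,\omega_i$. Let $f_{n,U}$ be the supremum of $f_{S,U}(P)$ over $|S|=n$. For a constant $C$ independent of $n$ and $m$,
\[
f_{n,U}\le C\Big[\sqrt n\,f_{n-1,U}+n\,f_{n-2,U}+\sum_{U'\subsetneq U}\big(f_{n,U'}+\sqrt n\,f_{n-1,U'}\big)\Big].
\]
The case $U=\emptyset$ is (\ref{line}). Induction on $|U|$, and then on $n$, gives $f_{n,U}\le A'^{\,n+1}\sqrt{n!}$ for sufficiently large $A'$. The proof of Theorem 2 goes through with this sequence in place of $c_n$. $\Box$

\section{OUTLOOK}

For real photon emission from an annihilating or a produced pair, the precision tag of amplitude-based resummation can now be proved, and it can be made arbitrarily small by raising $r$. If gluon self-couplings and quark pair production are switched off, the same theorem covers the gluon sum, with $g^2=4\pi(\alpha Q^2+\alpha_sC_F)$.

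This falls short of a proof of the full 1\% tag. We have not bounded the loop residuals, real fermion pairs, the interference of initial- and final-state emission, or the sum over interacting gluons. These still rest on estimates such as those of Refs.~\cite{kkmc,ll,tnp}. Our constants are also conservative, and they deteriorate as $v\to1$. The one-loop analogue of Theorem 1 is the natural next step, since the integration in Section 3 needs only a pointwise bound of that form.

\end{document}
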